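\documentclass[leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\punkt}{\par\medskip\refstepcounter{subsubsection}%
  \noindent{\bf\thesubsubsection.\ }}
\newcommand{\defn}{\noindent{\bf Definition.\ }}
\newcommand{\ex}{\noindent{\bf Example.\ }}
\newcommand{\rem}{\noindent{\bf Remark.\ }}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\6}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\sqrt{-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A recursion for hyperk\"ahler metrics on holomorphic
cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

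A Riemannian manifold $\langle X,h\rangle$ is called hyperk\"ahler
when its tangent bundle carries parallel orthogonal complex
structures $I$, $J$ and $K=IJ=-JI$. The notion goes back to Calabi
\cite{C}; a general reference is \cite{HKLR}. The K\"ahler forms of
$J$ and $K$ combine into a symplectic form
$\Omega=\omega_J+\im\,\omega_K$, holomorphic with respect to $I$. One
can therefore start from the pair $\langle I,\Omega\rangle$ and look
for the metric. We say that a metric on a holomorphically symplectic
manifold is {\em hyperk\"ahler} if it belongs to a hyperk\"ahler
structure with the given $I$ and $\Omega$.

Take for $X$ the holomorphic cotangent bundle $T^*M$ of a complex
manifold $M$. Holomorphic coordinates $z^1,\dots,z^n$ on $M$ give
linear coordinates $p_1,\dots,p_n$ on the fibers, and
$\Omega=\sum dz^i\wedge dp_i$ is the canonical symplectic form. (Its
sign does not matter, since $J$ can be replaced by $-J$.) The group
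$U(1)$ acts on the fibers by scalar multiplication. The purpose of
this paper is to give a short and elementary proof of the following
theorem, the main result of Kaledin's paper \cite{K1}. The metric was
constructed independently by Feix \cite{F} in the real-analytic case.

\begin{thm}\label{main}
Let $g$ be a smooth K\"ahler metric on a complex manifold $M$.
\begin{enumerate}
\item On the formal neighborhood of the zero section $M\subset T^*M$
there is a $U(1)$-invariant hyperk\"ahler metric $h$ whose
restriction to $M$ is $g$.
\item There is only one such metric.
\item If $g$ is real-analytic, then $h$ converges to a real-analytic
$U(1)$-invariant hyperk\"ahler metric on an open neighborhood of the
zero section.
\end{enumerate}
\end{thm}

In \cite[Theorem 1]{K1} and \cite[Theorem 1.1]{K2} uniqueness is
stated up to an automorphism of $T^*M$ over $M$. By (ii), the
identity automorphism will do.

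Two methods of proof have been available. Kaledin first classifies
certain hypercomplex structures by means of Hodge bundles and a Weil
algebra, then constructs the metric, and finally transfers it to
$T^*M$. He streamlined the formal part of this argument in \cite{K2}.
Feix glues a twistor space from two halves built out of the
complexification of $M$, finds real twistor lines in it, computes
their normal bundles, and applies the inverse twistor construction of
\cite{HKLR}. This method, clarified and generalized by Mayrand
\cite{May}, needs a real-analytic metric from the outset.

We simply write down a K\"ahler potential for $h$. Let $\Phi_0$ be a
local potential of $g$, let
$g_{i\bar j}=\6^2\Phi_0/\6z^i\6\bar z^j$, and define functions $v^j$
by $\sum_j g_{i\bar j}v^j=p_i$. Let $\{\ ,\ \}$ be the holomorphic
Poisson bracket on $T^*M$. The potential is
$\Phi=\sum_{k\ge0}\Phi_k$, where
\begin{equation}\label{rec}\tag{$*$}
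\Phi_1=\sum_j v^j\bar p_j,\qquad
k^2\Phi_k=\sum_{\substack{a+b=k\\ a,b\ge1}}\sum_j
a\,v^j\left\{\Phi_a,\frac{\6\Phi_b}{\6\bar z^j}\right\}
\quad(k\ge2).
\end{equation}
The hyperk\"ahler condition on $\Phi$ is the vanishing of a
$(0,2)$-form $B$, and \eqref{rec} says that $B$ vanishes on one
particular pair of vector fields. The point of the proof is that this
single scalar equation forces $B=0$. Existence and uniqueness then
follow together, and convergence is read off from \eqref{rec}. All we
take for granted is the existence of local K\"ahler potentials, the
formula for the Levi-Civita connection of a K\"ahler metric, the
Cartan homotopy formula, and elementary facts about power series. In
particular, the hypercomplex companion of the theorem
(\cite[Theorem 2]{K1}) is not needed, and we do not treat it.

Several ingredients come from earlier work. The equation on the
potential is classical: see Pleba\'nski \cite{P} in real dimension
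$4$, and \cite{C}, \cite{HKLR} in general. We verify it in the same
way as Smilga \cite{S}. Expansions of the form
$\Phi_0+|p|^2+\cdots$ were obtained from supersymmetric sigma-models
by Gates and Kuzenko \cite{GK}, \cite{Ku}. The closest precedent for
\eqref{rec} concerns Hermitian symmetric spaces, where the metric is
known explicitly \cite{BG}. For these spaces Kuzenko and Novak
\cite[Section 3]{KN} contracted an equation from \cite{AKL} with the
fiber coordinate and obtained a quadratic recursion for the
potential. The use of the Poisson bracket of $(0,1)$-forms and of its
Jacobi identity to control obstructions follows Hitchin \cite{H}. A
Koszul homotopy and the Catalan numbers both occur in \cite{K1},
where they are applied to a different algebra. Finally, when $M$ is a
curve the problem is a scalar one to begin with, and it is covered by
Bielawski's power series construction of Ricci-flat metrics on
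canonical bundles \cite{B}.

\medskip

The paper is arranged as follows.
\begin{itemize}
\item Sections 1 and 2 are standard. They express the hyperk\"ahler
condition in coordinates and show that an invariant formal K\"ahler
metric has a potential.
\item Section 3 introduces the bracket and proves the vanishing
statement on which everything rests, Lemma~\ref{vanish}.
\item Section 4 derives \eqref{rec} and proves parts (i) and (ii) of
Theorem~\ref{main}.
\item Section 5 proves part (iii).
\end{itemize}

\tableofcontents

\section{Preliminary facts}

\subsection{Symplectic matrices}

\punkt\label{sympl}
Let $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
with blocks of size $n\times n$, so that $S^{-1}=S^T=-S$. A matrix
$H$ with entries in a commutative ring is {\em symplectic} if
$H^TSH=S$. Such a matrix is invertible, and taking inverses of both
sides we find that $HSH^T=S$. Thus $H^T$ is also symplectic. When the
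entries are complex-valued functions, $\overline H$ is symplectic as
well, because $S$ is real.

\subsection{Hyperk\"ahler metrics in Darboux coordinates}

\punkt Put $(x^1,\dots,x^{2n})=(z^1,\dots,z^n,p_1,\dots,p_n)$, and
identify a real tangent vector $\xi$ to $T^*M$ with the column
$(dx^\mu(\xi))\in\C^{2n}$. Then $I$ is multiplication by $\im$, and
$\Omega(\xi,\eta)=\xi^TS\eta$. A Hermitian metric has the form
$$
h(\xi,\eta)=\Re\left(\xi^TH\bar\eta\right)
$$
for a positive Hermitian matrix $H$. It is K\"ahler if the form
$\gamma=\sum H_{\mu\nu}dx^\mu\wedge d\bar x^\nu$ is closed. A {\em
potential} for $h$ is a function $\Phi$ with $\gamma=\6\db\Phi$. In
other words, $H$ is the {\em Hessian}
$(\6^2\Phi/\6x^\mu\6\bar x^\nu)$ of $\Phi$.

\begin{lemma}\label{criterion}
A K\"ahler metric $h$ is hyperk\"ahler if and only if its matrix $H$
is symplectic.
\end{lemma}

\begin{proof}
The requirement $h(J\xi,\eta)=\Re\Omega(\xi,\eta)$ leaves only one
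candidate for $J$. Since $\overline H=H^T$, it is
$$
J\xi=-(H^T)^{-1}S\bar\xi .
$$
This operator is skew-adjoint and anticommutes with $I$. Hence it
also satisfies $h(IJ\xi,\eta)=-\Re\Omega(I\xi,\eta)=
\Im\Omega(\xi,\eta)$. So $h$ is hyperk\"ahler exactly when $J^2=-1$
and $J$ is parallel. We have $J^2=(H^T)^{-1}SH^{-1}S$, which equals
$-1$ if and only if $H^TSH=S$.

It remains to see that $J$ is parallel when $H$ is symplectic. The
Levi-Civita connection of a K\"ahler metric is $\nabla=d+\Gamma$,
where $\Gamma^TH=\6H$. Applying $\6$ to $HSH^T=S$ gives
$\Gamma^TS+S\Gamma=0$. This says that $\nabla\Omega=0$, and therefore
$\nabla J=0$.
\end{proof}

\section{Formal completions}

\subsection{Weights}

\punkt A function on the formal neighborhood of $M\subset T^*M$, or a
{\em formal function}, is given in each chart by a formal power
series in $p,\bar p$ whose coefficients are smooth complex-valued
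functions of $z$. Formal tensors are tensors with formal functions as
components. A formal metric is required to be positive along $M$, so
its matrix is invertible. The proof of Lemma~\ref{criterion} uses
only matrix algebra and differentiation, and it applies to formal
metrics without change.

\punkt We say that a form has {\em weight} $(r,s)$ if the
substitution $p\mapsto\lambda p$, $\lambda\in\C^*$, multiplies it by
$\lambda^r\bar\lambda^s$. Thus $r$ counts the factors $p_i$, $dp_i$,
and $s$ counts the factors $\bar p_i$, $d\bar p_i$. A formal form is
the sum of its weight components, and it is $U(1)$-invariant if and
only if all of them have $r=s$. The operators $\6$ and $\db$ preserve
weights. So do the contractions $\iota_E$, $\iota_{\overline E}$ with
the holomorphic vector field $E=\sum p_i\,\6/\6p_i$ and with its
conjugate. Splitting the Cartan homotopy formula by Hodge type, we
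get on forms of weight $(r,s)$
\begin{equation}\label{cartan}
\6\iota_E+\iota_E\6=r,\qquad
\db\iota_E+\iota_E\db=0,\qquad
\db\iota_{\overline E}+\iota_{\overline E}\db=s .
\end{equation}

\subsection{Potentials}

\punkt From here until \ref{glue} we work over a coordinate chart
$U\subset M$ on which $g$ has a real potential $\Phi_0$. We fix
$\Phi_0$ and regard it as a function on $T^*U$.

\smallskip

\defn An {\em admissible series} is a formal function
$\Phi=\Phi_0+\sum_{k\ge1}\Phi_k$ in which $\Phi_k$ has weight
$(k,k)$.

\smallskip

Note that the functions $\Phi_k$, $k\ge1$, are not required to be
real.

\begin{lemma}\label{potential}
Every $U(1)$-invariant formal K\"ahler metric over $U$ which
restricts to $g$ has an admissible series as a potential.
\end{lemma}

\begin{proof}
Write $\gamma=\sum_{k\ge0}\gamma_k$ with $\gamma_k$ of weight
$(k,k)$. The form $\gamma_0$ does not involve the fiber coordinates
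or their differentials, so it is the pullback of $\gamma|_U$, that
is, $\gamma_0=\6\db\Phi_0$. Let $k\ge1$ and
$\alpha=\iota_E\gamma_k$. Since $\6\gamma_k=\db\gamma_k=0$, the three
identities \eqref{cartan} give in turn $\6\alpha=k\gamma_k$,
$\db\alpha=0$ and $\db\iota_{\overline E}\alpha=k\alpha$. Hence
$\gamma_k=\6\db\Phi_k$ for $\Phi_k=k^{-2}\iota_{\overline E}\alpha$.
\end{proof}

\section{Preliminaries on the Dolbeault algebra}

\subsection{The Poisson bracket}

\punkt Let $\A=\bigoplus_q\A^q$ be the algebra of formal
$(0,q)$-forms over $U$, and abbreviate $\iota_{\overline E}$ to
$\iota$. The operators $\6/\6z^i$, $\6/\6p_i$ act on the coefficients
of such forms, and they commute with $\db$ and with $\iota$. For
$\alpha,\beta\in\A$ set
$$
\{\alpha,\beta\}
=\sum_i\left(\frac{\6\alpha}{\6z^i}\wedge\frac{\6\beta}{\6p_i}
-\frac{\6\alpha}{\6p_i}\wedge\frac{\6\beta}{\6z^i}\right)
=\sum_{\mu,\nu}S_{\mu\nu}\frac{\6\alpha}{\6x^\mu}\wedge
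\frac{\6\beta}{\6x^\nu}.
$$
The bracket of forms of weights $(r,s)$ and $(r',s')$ has weight
$(r+r'-1,s+s')$. For $\alpha\in\A^q$, $\beta\in\A^{q'}$, and for
$D=\db$ or $D=\iota$, the definition gives
\begin{equation}\label{leibniz}
\{\beta,\alpha\}=-(-1)^{qq'}\{\alpha,\beta\},\qquad
D\{\alpha,\beta\}=\{D\alpha,\beta\}+(-1)^q\{\alpha,D\beta\}.
\end{equation}
On functions this is the ordinary Poisson bracket in the variables
$z,p$. By its Jacobi identity, every
$\alpha=\sum f_\mu d\bar x^\mu\in\A^1$ satisfies
\begin{equation}\label{jacobi}
\{\alpha,\{\alpha,\alpha\}\}=\sum\{f_\lambda,\{f_\mu,f_\nu\}\}\,
d\bar x^\lambda\wedge d\bar x^\mu\wedge d\bar x^\nu=0 .
\end{equation}

\subsection{The Koszul differential}

\punkt The metric $g$ defines two more odd derivations of the algebra
$\A$. The first is
$$
\delta\alpha=\{\db\Phi_0,\alpha\}
=\sum_{i,j}g_{i\bar j}\,d\bar z^j\wedge\frac{\6\alpha}{\6p_i}.
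$$
Both $\db$ and $\iota$ annihilate $\db\Phi_0$, so by \eqref{leibniz}
they anticommute with $\delta$. The second derivation, $\sigma$, is
the contraction with the vector field $\sum v^j\6/\6\bar z^j$, where
$\sum_jg_{i\bar j}v^j=p_i$ as in the Introduction. For any formal
function $f$ we have
\begin{equation}\label{koszul}
\sigma\delta f=Ef,\qquad \delta v^j=d\bar z^j .
\end{equation}

\punkt\label{homotopy}
The anticommutator $N=\delta\sigma+\sigma\delta$ is an even
derivation of $\A$. By \eqref{koszul} it acts as $E$ on functions,
while $N(d\bar z^j)=d\bar z^j$ and $N(d\bar p_j)=0$. So on a form of
weight $(r,s)$ and of degree $m$ in the differentials $d\bar z^j$ it
is multiplication by $r+m$. In particular, $N$ is injective on forms
of weight $(r,s)$ with $r\ge1$.

\begin{lemma}\label{vanish}
Let $\beta\in\A^2$ have weight $(r,s)$ with $r,s\ge1$. If
$\db\beta=0$, $\delta\beta=0$ and $\sigma\iota\beta=0$, then
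$\beta=0$.
\end{lemma}

\begin{proof}
We have $\delta\iota\beta=-\iota\delta\beta=0$ and
$\sigma\iota\beta=0$. Hence $N\iota\beta=0$, and $\iota\beta=0$ by
\ref{homotopy}. Now \eqref{cartan} gives
$s\beta=\db\iota\beta+\iota\db\beta=0$.
\end{proof}

\section{Metrics}

\subsection{The recursion}

\punkt We come to the central statement of the paper.

\begin{prop}\label{key}
The Hessian of an admissible series $\Phi$ is symplectic if and only
if $\Phi$ satisfies \eqref{rec}.
\end{prop}

\begin{proof}
Let $H$ be the Hessian of $\Phi$, and put
$$
B=\tfrac12\{\db\Phi,\db\Phi\}-\overline\Omega
=\tfrac12\sum_{\mu,\nu}\left(H^TSH-S\right)_{\mu\nu}
d\bar x^\mu\wedge d\bar x^\nu .
$$
The matrix $H^TSH-S$ is skew-symmetric, so $H$ is symplectic if and
only if $B=0$. Since $\overline\Omega$ has constant coefficients,
\eqref{leibniz} and \eqref{jacobi} show that for every $\Phi$
\begin{equation}\label{bianchi}
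\db B=0,\qquad \{\db\Phi,B\}=0 .
\end{equation}
Moreover, $\{\db\Phi_0,\db\Phi_0\}=0$, and $\overline\Omega$ has
weight $(0,1)$. Therefore $B=\sum_{k\ge1}B_k$, with $B_k$ of weight
$(k-1,k)$.

Let us compute $\sigma\iota B$. We have $\iota\db\Phi_a=a\Phi_a$ and
$\iota\overline\Omega=-\sum\bar p_j\,d\bar z^j$, so by
\eqref{leibniz}
$$
\iota B=\sum_{a\ge1,\ b\ge0}a\{\Phi_a,\db\Phi_b\}
+\sum_j\bar p_j\,d\bar z^j .
$$
The term with $b=0$ equals $-a\,\delta\Phi_a$, and by \eqref{koszul}
the map $\sigma$ sends it to $-a^2\Phi_a$. Hence
\begin{align*}
\sigma\iota B_1&=-\Phi_1+\sum_jv^j\bar p_j,\\
\sigma\iota B_k&=-k^2\Phi_k+\sum_{\substack{a+b=k\\ a,b\ge1}}\sum_j
a\,v^j\left\{\Phi_a,\frac{\6\Phi_b}{\6\bar z^j}\right\}
\qquad(k\ge2).
\end{align*}
Thus \eqref{rec} says precisely that $\sigma\iota B_k=0$ for all
$k$. In particular, it holds if $B=0$.

Conversely, assume \eqref{rec}. We prove that $B_k=0$ by induction on
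$k$. By \eqref{koszul} we have
$\delta\Phi_1=\sum\bar p_j\,d\bar z^j$, so that
$\db\delta\Phi_1=-\overline\Omega$ and
$$
B_1=\delta\db\Phi_1-\overline\Omega
=-\db\delta\Phi_1-\overline\Omega=0 .
$$
Let $k\ge2$, and suppose that $B_1=\dots=B_{k-1}=0$. The first
identity in \eqref{bianchi} gives $\db B_k=0$. The component of
weight $(k-2,k)$ of the second one reads
$$
0=\sum_{a=0}^{k-1}\{\db\Phi_a,B_{k-a}\}=\delta B_k .
$$
Since also $\sigma\iota B_k=0$, Lemma~\ref{vanish} gives $B_k=0$.
\end{proof}

\subsection{The proof of the formal part of Theorem~\ref{main}}

\punkt The functions $v^j$ have weight $(1,0)$, so the function
$\Phi_k$ defined by \eqref{rec} has weight $(k,k)$. By
Proposition~\ref{key}, there is therefore exactly one admissible
series $\Phi$ whose Hessian $H$ is symplectic.

This series is real. Indeed, the conjugate series $\overline\Phi$ is
admissible, and its Hessian $\overline H^{\,T}$ is symplectic by
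\ref{sympl}. By uniqueness, $\overline\Phi=\Phi$.

Only $\Phi_0$ and $\Phi_1$ contribute to $H$ along the zero section.
Writing $G=(g_{i\bar j})$, we find
$$
H|_{p=0}=\begin{pmatrix}G&0\\0&(G^T)^{-1}\end{pmatrix},
$$
which is positive. Thus $\Phi$ is a potential of a $U(1)$-invariant
formal K\"ahler metric over $U$ which restricts to $g$. This metric
is hyperk\"ahler by Lemma~\ref{criterion}. Any other metric with these
properties has an admissible potential by Lemma~\ref{potential}. The
Hessian of that potential is symplectic by Lemma~\ref{criterion}, so
the potential equals $\Phi$.

\punkt\label{glue}
We have proved (i) and (ii) over every coordinate chart on which $g$
has a potential. Such charts cover $M$, and the intersection of two
of them is again such a chart. The statements (i) and (ii) do not
refer to coordinates, so by uniqueness the local metrics agree on the
intersections. This proves (i) and (ii) over the whole of $M$. \qed

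\section{Convergence}

\subsection{Preliminaries}

\punkt Assume that $g$ is real-analytic. Fix a point of $M$ and a
chart $U$ centered at this point. The functions $v^j$ are
real-analytic on $T^*U$, and by \eqref{rec} so are all the $\Phi_k$,
$k\ge1$. Consider their Taylor series at the origin as series in $4n$
independent variables $(y_1,\dots,y_{4n})=(z,\bar z,p,\bar p)$.

For two power series we write $f\ll F$ if each coefficient of $f$ is
bounded in absolute value by the corresponding coefficient of $F$.
This relation is compatible with sums, products and partial
derivatives. Put
$$
w=\frac1{1-R(y_1+\dots+y_{4n})},\qquad\text{so that}\qquad
\frac{\6w^m}{\6y_l}=mR\,w^{m+1}.
$$
Every monomial of degree $d$ occurs in $w$ with coefficient at least
$R^d$. By the Cauchy inequalities we can thus choose $A,R>0$ so that
$$
\Phi_1\ll Aw,\qquad v^j\ll Aw\quad(1\le j\le n).
$$
Put $r_0=1/(8nR)$. Increasing $R$, we may assume that $U$ contains
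the polydisc $|z^i|<r_0$.

\punkt Let $c_k=\frac1k\binom{2k-2}{k-1}$ be the Catalan numbers. We
will use the relations $c_1=1$ and $c_k=\sum_{a=1}^{k-1}c_ac_{k-a}$
for $k\ge2$, and the bound $c_k\le4^{k-1}$.

\subsection{The main estimate}

\punkt The factor $k^2$ in \eqref{rec} is just large enough to absorb
the derivatives on the right-hand side.

\begin{lemma}\label{estimate}
Let $C=250\,n^2A^2R^3$. For every $k\ge1$ we have
$$
k^2\Phi_k\ll AC^{k-1}c_k\,w^{5k-4}.
$$
\end{lemma}

\begin{proof}
For $k=1$ this holds by the choice of $A$ and $R$. Let $k\ge2$, and
assume the estimate for all smaller indices. Differentiating it, we
get for $a,b<k$ and for any $l,m$
$$
a\frac{\6\Phi_a}{\6y_l}\ll5RAC^{a-1}c_a\,w^{5a-3},\qquad
\frac{\6^2\Phi_b}{\6y_l\6y_m}\ll25R^2AC^{b-1}c_b\,w^{5b-2}.
$$
For each pair $a,b$ with $a+b=k$, the right-hand side of \eqref{rec}
contains $2n^2$ terms. Up to sign, each of them is the product of
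some $v^j$ with one expression of each of these two kinds. Therefore
\[
k^2\Phi_k\ll250\,n^2A^3R^3C^{k-2}\sum_{a+b=k}c_ac_b\,w^{5k-4}
=AC^{k-1}c_k\,w^{5k-4}.\qedhere
\]
\end{proof}

\subsection{The proof of the analytic part of Theorem~\ref{main}}

\punkt At the point $y_1=\dots=y_{4n}=r_0$ the series $w$ converges
to $2$. By Lemma~\ref{estimate}, each $\Phi_k$ with $k\ge1$ is
therefore holomorphic on the polydisc $|y_l|<r_0$ in $\C^{4n}$, and
satisfies there $|\Phi_k|\le2A(128\,C)^{k-1}$. Choose
$0<\varepsilon<1$ with $128\,C\varepsilon^2<1$, and shrink the radii
in the variables $p,\bar p$ to $\varepsilon r_0$. Since $\Phi_k$ is
homogeneous of degree $2k$ in these variables, on the smaller
polydisc
$$
|\Phi_k|\le2A\left(128\,C\varepsilon^2\right)^{k-1}.
$$
So $\sum_{k\ge1}\Phi_k$ converges there uniformly, and its sum is
holomorphic.

Now let $\bar z,\bar p$ be the conjugates of $z,p$ again. We see that
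$\Phi$ converges to a real $U(1)$-invariant function on
$$
W=\{|z^i|<r_0,\ |p_i|<\varepsilon r_0\}\subset T^*U,
$$
and that its Hessian $H$ is real-analytic. The matrix $H^TSH-S$ has
zero Taylor series at the origin, hence vanishes on $W$. In
particular, the Hermitian matrix $H$ is invertible on the connected
set $W$. Being positive at the origin, it is positive everywhere. By
Lemma~\ref{criterion} it defines a hyperk\"ahler metric on $W$, whose
formal completion is $h$.

\punkt The sets $W$ obtained in this way cover the zero section. If
$W$, $W'$ are two of them, then every nonempty fiber of $W\cap W'$
over $M$ is convex and contains $0$. Thus every connected component
of $W\cap W'$ meets $M$. The two metrics are real-analytic and have
the same completion along $M$, so they agree on $W\cap W'$. They
therefore define a metric on the union of all the sets $W$, and the
proof of Theorem~\ref{main} is complete. \qed

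\punkt \rem Uniqueness also holds for germs of actual metrics. Let
$h'$ be a smooth $U(1)$-invariant hyperk\"ahler metric on an open
neighborhood of $M\subset T^*M$, with restriction $g$ to $M$. By
Lemma~\ref{criterion} its local potentials solve the Monge--Amp\`ere
equation $\det H=1$, which is elliptic because $H$ is positive. Smooth
solutions of real-analytic elliptic equations are real-analytic
\cite{Mor}. Hence $h'$ and $g$ are real-analytic. By (ii), the metric
$h'$ has the same completion as the metric in (iii), so the two
coincide near $M$.

\punkt \ex Let $M=\C P^1$ and $\Phi_0=\log(1+|z|^2)$. Then
$\Phi_1=t=(1+|z|^2)^2|p|^2$, and
$v\{t^a,\6t^b/\6\bar z\}=-2ab\,t^{a+b}$. The solution of \eqref{rec}
is $\Phi_k=(-1)^{k-1}c_kt^k/k$, so that
$\sum k\Phi_k=\frac12(\sqrt{1+4t}-1)$. This is the Eguchi--Hanson
metric, the first member of Calabi's series \cite{C}.

\end{document}
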